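# A short entropy proof of the hydrodynamic limit for the porous medium model with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional porous medium model, with its original degenerate rates, is in local equilibrium around the solution of $\partial_t\rho=\partial_{uu}(\rho^m)$ at every positive time. The initial profile may take the values $0$ and $1$ and need only be measurable. This contains the main theorem stated by Blondel, Cancès, Sasada and Simon. The proof compares the entropy of the particle system with the entropy of its own empirical density. It uses no regularity theory for the equation and no information about its free boundary.

## 1. Introduction

### The model and the theorem

Fix an integer $m\ge2$, and let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_N=\mathbb Z/N\mathbb Z$. For $\eta\in\{0,1\}^{\mathbb T_N}$, let $\eta^{y,z}$ be $\eta$ with the values at $y$ and $z$ exchanged, and put $\eta^x=\eta^{x,x+1}$. The porous medium model has generator

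$$Lf(\eta)=\sum_{x\in\mathbb T_N}r_x(\eta)\big(f(\eta^x)-f(\eta)\big),\qquad r_x(\eta)=\sum_{y=x-m+1}^{x}\ \prod_{z\in[y,y+m]\setminus\{x,x+1\}}\eta(z).$$

Let $\mu_t^N$ be the law at time $t$ of the chain generated by $N^2L$.

For a local function $\varphi$, write $\varphi_x=\tau_x\varphi$ for its translate and $\bar\varphi(p)$ for its mean under the Bernoulli product measure of density $p$. The empirical density is $\pi^N(u)=\eta(\lfloor Nu\rfloor)$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\mathbb T)$. The microscopic and macroscopic entropies are

$$S_N(\mu)=\frac1N\sum_\eta\mu(\eta)\log\mu(\eta),\qquad \mathcal S(\rho)=\int_{\mathbb T}s(\rho(u))\,du,$$

where $s(p)=p\log p+(1-p)\log(1-p)$.

Given a measurable $\rho_0:\mathbb T\to[0,1]$, let $(\rho_t)_{t\ge0}$ be the weak solution of $\partial_t\rho=\partial_{uu}(\rho^m)$ started from $\rho_0$, in its time-continuous version (see [3, Definition 2.1] and [11]). We use only that $0\le\rho\le1$ and that

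$$\langle\rho_t,G\rangle=\langle\rho_0,G\rangle+\int_0^t\langle\rho_{t'}^m,G''\rangle\,dt'\qquad\text{for all }t\ge0,\ G\in C^\infty(\mathbb T).\tag{1}$$

**Theorem.** *Let $\rho_0:\mathbb T\to[0,1]$ be measurable. Assume that*

- (a) *$\langle\pi^N,G\rangle\to\langle\rho_0,G\rangle$ in $\mu_0^N$-probability for every $G\in C(\mathbb T)$;*
- (b) *$S_N(\mu_0^N)\to\mathcal S(\rho_0)$.*

*Then for every $t>0$, every $G\in C(\mathbb T)$ and every local function $\varphi$,*

$$\lim_{N\to\infty}E_{\mu_t^N}\bigg|\frac1N\sum_{x\in\mathbb T_N}G\Big(\frac xN\Big)\varphi_x-\int_{\mathbb T}G(u)\,\bar\varphi(\rho_t(u))\,du\bigg|=0.\tag{2}$$

*Moreover, $S_N(\mu_t^N)\to\mathcal S(\rho_t)$.*

The main theorem of Blondel, Cancès, Sasada and Simon [3, Theorem 2.3] is (2) in the following case: $\mu_0^N$ is the product measure with densities $\rho_0(x/N)$, the function $\rho_0^{m-1}$ is Lipschitz, and $\{\rho_0>0\}$ has finitely many components. Such a $\rho_0$ is continuous. So (a) follows from Chebyshev's inequality, and (b) is the convergence of the Riemann sums $\frac1N\sum_x s(\rho_0(x/N))$. Their statement is therefore a special case of ours.

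For any measurable $\rho_0$, the product measure whose densities are the averages of $\rho_0$ over the cells $[x/N,(x+1)/N)$ satisfies (a) and (b).

Hypothesis (b) cannot be dropped. Configurations whose particles are at distance at least $m+1$ from each other never move, and they can approximate nonconstant profiles.

### Previous results

Gonçalves, Landim and Toninelli [6] proved the hydrodynamic limit for $C^{2+\varepsilon}$ profiles bounded away from $0$ and $1$, using Yau's relative entropy method [12]. They treated general profiles after adding a slow symmetric exclusion dynamics, which restores ergodicity. Their results hold in every dimension, and their proofs are written for $m=2$.

The paper [3] treats the unperturbed dynamics with vanishing profiles. It applies Yau's method to $N$-dependent regularized solutions, which requires estimates on three derivatives of those solutions and a study of the positivity set. Its arXiv version carries a notice from the authors that one step is missing and that the proof fails. I know of no complete proof in the literature.

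Blondel [2] showed, for $m=2$, that every stationary measure on $\mathbb Z$ decomposes into a frozen part and a mixture of product measures.

### What is new

We give a complete proof, and we remove both the Lipschitz assumption and the assumption on the positivity set. The proof needs no regularized solutions, parabolic estimates or interface analysis. It also avoids the equivalence of ensembles, spectral gaps and tightness in path space. Beyond basic real analysis and weak convergence, its only external input is the bounded differences inequality.

The difficulty is to exclude frozen regions that carry a positive density of particles. We proceed as follows.

1. If the entropy dissipation is bounded, almost every macroscopic point is either in equilibrium or frozen (Lemma 1).
2. Even when frozen regions are present, the microscopic entropy decreases at least as fast as the entropy of the empirical density (Lemmas 2 and 3).
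3. The microscopic entropy is asymptotically at least the entropy of the empirical density, and equality forces local equilibrium (Lemma 4).

By (b), the two entropies are equal initially. They therefore stay equal, and local equilibrium holds at every time. The solution $\rho$ enters only at the end, to identify the density. The main new point is item 2.

Several ingredients have known origins. Paths built from mobile clusters come from [1, 6], and Lemma 1 is an analogue of the dichotomy in [2]. Bounding the dissipation of the time-averaged law comes from Guo, Papanicolaou and Varadhan [7]. Convergence of the specific entropy, and its link with local equilibrium, is due to Kosygina [9]. Lower bounds on the dissipation combined with a chain rule are the basis of the gradient-flow approach; see Fathi and Simon [4] and, for the porous medium equation, Gess and Heydecker [5]. The last step is the classical $H^{-1}$ uniqueness argument; compare [8, Appendix 2].

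## 2. Preliminaries

Constants $C$ do not depend on $N$ or $\varepsilon$. Error terms $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ with all other parameters fixed, and they are uniform in $\eta$.

### Three local functions

Let $W_y^z$ be the product of the occupation variables over $[y,y+m]\setminus\{z\}$. Define

$$h=\sum_{y=-m+1}^{0}W_y^{y+m}-\sum_{y=-m+1}^{-1}W_y^0,\qquad g=\tfrac12\,r_0\,(\eta(0)-\eta(1))^2,\qquad a=\mathbf 1\{\eta(0)+\dots+\eta(m)\ge m\}.$$

Then $\bar h(p)=p^m$, $\bar g(p)=mp^m(1-p)$ and $0\le g\le m$. Each term of $h$ or $g$ vanishes unless the corresponding window $[y,y+m]$ contains at least $m$ particles. Hence

$$|h|,\ g\ \le\ 2\sum_{y=-m+1}^0a_y.\tag{3}$$

The current is a gradient:

$$j_x:=r_x\,(\eta(x)-\eta(x+1))=h_x-h_{x+1}.\tag{4}$$

Indeed, $j_0=\sum_{y=-m+1}^0(W_y^1-W_y^0)$. In $h_0-h_1$, the first sum telescopes to $W_{-m+1}^1-W_0^0$, and the second sum supplies the remaining terms.

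For smooth $G$ and $f\in C^2$, it follows that

$$N^2L\,f(\langle\pi^N,G\rangle)=f'(\langle\pi^N,G\rangle)\int_{\mathbb T}h_{\lfloor Nu\rfloor}\,G''(u)\,du+O(1/N).\tag{5}$$

To see this, let $G_x$ be the average of $G$ over the cell of $x$. The exchange at $x$ changes $\langle\pi^N,G\rangle$ by $N^{-1}(\eta(x)-\eta(x+1))(G_{x+1}-G_x)=O(N^{-2})$. By (4), the first-order Taylor terms sum to $f'\cdot N\sum_xh_x(G_{x+1}-2G_x+G_{x-1})$. The remainders sum to $O(N^2\cdot N\cdot N^{-4})$. The constant in the error depends only on $m$, $\|f\|_{C^2}$ and $\|G\|_{C^3}$.

### Dissipation

For a probability measure $\mu$, put

$$e_x=\frac12\sum_{\eta:\,r_x(\eta)>0}r_x(\eta)\big(\mu(\eta^x)-\mu(\eta)\big)\log\frac{\mu(\eta^x)}{\mu(\eta)},\qquad I_N(\mu)=N\sum_xe_x.$$

Here $(p-q)\log(p/q)$ is $0$ if $p=q$, and $+\infty$ if exactly one of $p,q$ vanishes. This function is jointly convex, so $I_N$ is convex.

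Since $r_x(\eta^x)=r_x(\eta)$, the forward equation gives $\frac d{dt}S_N(\mu_t^N)=-I_N(\mu_t^N)$ for $t>0$. The differentiation is valid because, on each communicating class, $\mu_t^N$ is either strictly positive or identically zero. By convexity, the time average $\bar\mu_t^N=\frac1t\int_0^t\mu_{t'}^N\,dt'$ satisfies

$$t\,I_N(\bar\mu_t^N)\le S_N(\mu_0^N)-S_N(\mu_t^N)\le\log2.\tag{6}$$

The logarithmic mean is at most the arithmetic mean, that is, $(p-q)^2\le\frac{p+q}2(p-q)\log\frac pq$. So, by Cauchy–Schwarz, every $f\ge0$ with $f(\eta^x)=f(\eta)$ satisfies

$$\sum_\eta r_x(\eta)f(\eta)\,|\mu(\eta^x)-\mu(\eta)|\le\sqrt{2e_x\,E_\mu[r_xf^2]}.\tag{7}$$

### Limit fields

The *field* of a local function $\varphi$ is $[\varphi]^N(u)=\varphi_{\lfloor Nu\rfloor}(\eta)$. Every local function is a linear combination of the countably many monomials $\eta_B=\prod_{z\in B}\eta(z)$, with $B\subset\mathbb Z$ finite. The fields of monomials lie in

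$$\mathcal K=\{v\in L^2(\mathbb T):0\le v\le1\},$$

which is compact and metrizable in the weak topology.

Hence any sequence of laws $\mu^N$ has a subsequence along which all fields converge jointly in law. We then say that *the fields converge*. We denote the random limits by $[\varphi]$ and expectation over them by $\mathbf E$. Almost surely, $\varphi\mapsto[\varphi]$ is linear and order preserving, and $[\varphi_y]=[\varphi]$. We write

$$\sigma=[\eta(0)],\qquad P=[h],\qquad Q=[g].$$

Convolution with a bounded kernel turns weak convergence of uniformly bounded functions into uniform convergence. If the kernel is smooth, all derivatives converge too. For this reason, the functionals of the fields in which we let $N\to\infty$ below are bounded and continuous.

Finally, fix a smooth even probability density $K$ supported in $[-1,1]$ **with $K(0)=0$**. For $0<\varepsilon<1/4$, put $K_\varepsilon=\varepsilon^{-1}K(\cdot/\varepsilon)$ and $v_\varepsilon=K_\varepsilon*v$.

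## 3. Laws with bounded dissipation

In Lemmas 1 and 2, $\mu=\mu^N$ is any sequence of laws whose fields converge and for which $I_N(\mu^N)\to I<\infty$.

**Lemma 1 (equilibrium or frozen).** *Almost surely, almost everywhere on $\mathbb T$,*

$$P\in\{0,\sigma^m\}\qquad\text{and}\qquad Q=m(1-\sigma)P.\tag{8}$$

*Proof.* We first show that sites near a window with $a_x=1$ are almost exchangeable.

Call an exchange $\eta\to\eta^x$ *legal* if $r_x(\eta)\ge1$ or $\eta^x=\eta$. Any exchange inside a window of $m+1$ sites with at most one hole is legal. Write $1^m$ for $m$ consecutive particles. For $\alpha,\beta\in\{0,1\}$, the moves

$$1^m\alpha\leftrightarrow\alpha1^m,\qquad 1^m\alpha\beta\leftrightarrow1^m\beta\alpha$$

can therefore be made by legal exchanges, along bonds that do not depend on $\alpha$ and $\beta$.

Let $n=\lfloor\varepsilon N\rfloor$ and $\Lambda_x=\{x+m+1,\dots,x+m+n\}$, and take $y<z$ in $\Lambda_x$. Fix one of the $m+2$ patterns on $[x,x+m]$ for which $a_x=1$. Given $\eta$ with this pattern, first move the hole of the pattern, if there is one, to $x$. The sites $x+1,\dots,z$ now read $1^mU\alpha V\beta$, where $U,V$ are words, $\alpha=\eta(y)$ and $\beta=\eta(z)$. Continue with

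$$1^mU\alpha V\beta\ \to\ U1^m\alpha V\beta\ \to\ UV1^m\alpha\beta\ \to\ UV1^m\beta\alpha.$$

The second arrow repeats $1^m\alpha\gamma\to1^m\gamma\alpha\to\gamma1^m\alpha$ for each letter $\gamma$ of $V$. Now repeat all the exchanges except the last one, in reverse order.

This is a legal path from $\eta$ to $\eta^{y,z}$ that uses each bond at most $C(m)$ times. Its sequence of bonds depends only on $x,y,z$ and the pattern, so the configuration after any given number of steps determines $\eta$. The triangle inequality gives

$$\sum_\eta a_x(\eta)\,|\mu(\eta^{y,z})-\mu(\eta)|\le D_x:=C\sum_{x'=x}^{x+m+n}d_{x'},\qquad d_x:=\sum_\eta r_x(\eta)\,|\mu(\eta^x)-\mu(\eta)|.$$

By (7) with $f=1$, we have $d_x\le\sqrt{2me_x}$. Thus $\sum_xd_x\le\sqrt{2mI_N(\mu)}$, and

$$\limsup_{N\to\infty}\frac1N\sum_xD_x\le C\varepsilon\sqrt I.\tag{9}$$

Two subsets $B',B''$ of $\Lambda_x$ of the same size $q$ differ by at most $q$ transpositions within $\Lambda_x$, and these leave $a_x$ unchanged. Therefore

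$$\big|E_\mu[a_x\eta_{B'}]-E_\mu[a_x\eta_{B''}]\big|\le qD_x.\tag{10}$$

Next we use a second moment. Fix $B\subset\mathbb Z$ of size $k\ge1$, and put

$$X_x=\frac1n\sum_{y\in\Lambda_x}\eta_{B+y},\qquad Y_x=\Big(\frac1n\sum_{y\in\Lambda_x}\eta(y)\Big)^k.$$

Each of $X_x^2$, $X_xY_x$ and $Y_x^2$ is an average of monomials. All but a fraction $O(1/n)$ of these are of the form $\eta_{B'}$ with $B'\subset\Lambda_x$ and $|B'|=2k$. So (10) gives

$$E_\mu\big[a_x(X_x-Y_x)^2\big]\le8kD_x+O(1/n).$$

Average over $x$, let $N\to\infty$, and use (9). With $M_\varepsilon v(u)=\varepsilon^{-1}\int_u^{u+\varepsilon}v$, we obtain

$$\mathbf E\int_{\mathbb T}[a]\,\big(M_\varepsilon[\eta_B]-(M_\varepsilon\sigma)^k\big)^2\le Ck\varepsilon\sqrt I.$$

Letting $\varepsilon\to0$ shows that $[\eta_B]=\sigma^k$ almost everywhere on $\{[a]>0\}$. On this set, by linearity, $P=\sigma^m$ and $Q=m\sigma^m(1-\sigma)$. On $\{[a]=0\}$, (3) gives $P=Q=0$. ∎

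**Lemma 2 (lower bound on the dissipation).** *Almost surely $P\in H^1(\mathbb T)$. With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$,*

$$\mathbf E\int_{\mathbb T}\frac{(P')^2}{Q}\le I.$$

*Proof.* Let $\kappa>0$, and let $J,\tilde J$ be smooth functions on $\mathbb T$ with $\tilde J\ge0$ and $J(0)=\tilde J(0)=0$. We claim that

$$\mathbf E\int_{\mathbb T}\big(-2Pb'-Qb^2\big)\le I,\qquad\text{where }b=\frac{J*P}{\kappa+\tilde J*Q}.\tag{11}$$

Define $b^N$ by the same formula, with $[h]^N,[g]^N$ in place of $P,Q$. It is bounded in $C^2(\mathbb T)$, uniformly in $N$ and $\eta$. Let $c_x(\eta)$ be the value of $b^N(x/N)$ computed after emptying the sites $x$ and $x+1$.

Emptying these sites changes the two fields only within distance $C/N$ of $x/N$. There the kernels $J(x/N-\cdot)$ and $\tilde J(x/N-\cdot)$ are $O(1/N)$, because $J$ and $\tilde J$ vanish at $0$. Hence

$$c_x=b^N(x/N)+O(N^{-2}).$$

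Under $\eta\mapsto\eta^x$, the function $c_x$ is invariant and $j_x$ changes sign. Applying (7) with $f=|\eta(x)-\eta(x+1)|\,|c_x|$ gives

$$-2E_\mu[j_xc_x]=\sum_\eta j_xc_x\big(\mu(\eta^x)-\mu(\eta)\big)\le2\sqrt{e_xE_\mu[g_xc_x^2]}\le Ne_x+\frac1NE_\mu[g_xc_x^2].$$

Now sum over $x$. By (4),

$$\sum_xj_xc_x=\sum_xh_x(c_x-c_{x-1})=\int[h]^N(b^N)'+O(1/N).$$

Also $\frac1N\sum_xg_xc_x^2=\int[g]^N(b^N)^2+O(1/N)$. Letting $N\to\infty$ proves (11).

We apply (11) twice. First take $\kappa=m$, $\tilde J=0$ and $J=(K_\varepsilon*K_\varepsilon)'$, which is odd and so vanishes at $0$. Then $b=K_\varepsilon*P_\varepsilon'/m$. Since $Q\le m$,

$$-2\int Pb'=\frac2m\|P_\varepsilon'\|_2^2,\qquad\int Qb^2\le\frac1m\|P_\varepsilon'\|_2^2.$$

Thus $\mathbf E\|P_\varepsilon'\|_2^2\le mI$. By Fatou's lemma, $P\in H^1$ almost surely and $\mathbf E\|P'\|_2^2\le mI$.

Next take any $\kappa>0$, $J=K_\varepsilon'$ and $\tilde J=K_\varepsilon$. Both kernels vanish at $0$ by the choice of $K$. After an integration by parts, (11) reads

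$$\mathbf E\int(2P'b-Qb^2)\le I,\qquad b=\frac{P_\varepsilon'}{\kappa+Q_\varepsilon}.$$

As $\varepsilon\to0$, $b$ tends to $P'/(\kappa+Q)$ in the norm $(\mathbf E\|\cdot\|_2^2)^{1/2}$. The limiting integrand is at least $(P')^2/(\kappa+Q)$. Let $\kappa\downarrow0$ and use monotone convergence. ∎

The next lemma is deterministic. It shows that frozen regions contribute nothing to the change of the macroscopic entropy, however rough the density is inside them.

For $\delta>0$, let

$$s_\delta(p)=(p+\delta)\log(p+\delta)+(1-p+\delta)\log(1-p+\delta).$$

This function is smooth on $[0,1]$, satisfies $0\le s_\delta''(p)\le\frac1{p(1-p)}$, and tends uniformly to $s$ as $\delta\to0$. Put

$$\mathcal D_{\varepsilon,\delta}(\sigma,P)=\int_{\mathbb T}s_\delta''(\sigma_\varepsilon)\,\sigma_\varepsilon'\,P_\varepsilon'.$$

**Lemma 3 (chain rule).** *Suppose that $\sigma\in\mathcal K$, $P\in H^1(\mathbb T)$ and $Q$ satisfy (8), and that $\mathcal I:=\int(P')^2/Q<\infty$. Then*

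$$|\mathcal D_{\varepsilon,\delta}(\sigma,P)|\le C_\delta\,\mathcal I\qquad\text{and}\qquad\lim_{\varepsilon\to0}\mathcal D_{\varepsilon,\delta}(\sigma,P)\le\mathcal I,$$

*where $C_\delta$ depends only on $\delta$, $m$ and $K$.*

*Proof.* Take the continuous version of $P$, and let $w=\sqrt P\in[0,1]$. Since $Q\le mP$, we have $\|(\sqrt{P+\kappa})'\|_2^2\le m\mathcal I/4$ for every $\kappa>0$. Hence $w\in H^1$ and $\|w'\|_2^2\le m\mathcal I/4$.

Fix $u$. Let $w_+$ and $w_-$ be the maximum and minimum of $w$ on $[u-\varepsilon,u+\varepsilon]$, and let $\operatorname{osc}$ denote essential oscillation on this interval. We claim that

$$\operatorname{osc}\sigma\cdot\operatorname{osc}P\le2(w_+-w_-)^2.\tag{12}$$

This is clear if $w_+=0$. Otherwise $\operatorname{osc}P\le2w_+(w_+-w_-)$, so it suffices to show that $\operatorname{osc}\sigma\le1-w_-/w_+$. If $w_-=0$, this holds because $0\le\sigma\le1$. If $w_->0$, then $\sigma=w^{2/m}$ almost everywhere on the interval by (8). Since $2/m\le1$,

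$$\operatorname{osc}\sigma=w_+^{2/m}\big(1-(w_-/w_+)^{2/m}\big)\le1-w_-/w_+.$$

This proves (12).

Because $\int K'=0$, every bounded $v$ satisfies $|v_\varepsilon'(u)|\le C\varepsilon^{-1}\operatorname{osc}v$. By (12) and Cauchy–Schwarz,

$$|\sigma_\varepsilon'(u)P_\varepsilon'(u)|\le\frac{C}{\varepsilon^2}(w_+-w_-)^2\le CR_\varepsilon(u),\qquad R_\varepsilon(u):=\frac1{2\varepsilon}\int_{u-\varepsilon}^{u+\varepsilon}(w')^2.$$

Integrating in $u$ gives the first assertion.

As $\varepsilon\to0$, $R_\varepsilon\to(w')^2$ in $L^1$ and almost everywhere. So the integrands of $\mathcal D_{\varepsilon,\delta}$ are uniformly integrable, and it remains to find their almost everywhere limit.

On $\{w=0\}$ we have $w'=0$ almost everywhere, so the limit is $0$.

On the open set $\{w>0\}$, the function $\sigma=P^{1/m}$ is locally in $H^1$. There the limit is

$$s_\delta''(\sigma)\,\sigma'P'=\frac{s_\delta''(\sigma)\,(P')^2}{m\sigma^{m-1}}\le\frac{(P')^2}{m\sigma^m(1-\sigma)}=\frac{(P')^2}{Q}.$$

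Vitali's convergence theorem completes the proof. ∎

## 4. Equality of the entropies forces local equilibrium

**Lemma 4.** *Let $\mu^N$ be any sequence of laws whose fields converge, and suppose that $S_N(\mu^N)\to S$. Then $S\ge\mathbf E\,\mathcal S(\sigma)$. If equality holds, then $[\varphi]=\bar\varphi(\sigma)$ almost surely, for every local function $\varphi$.*

*Proof.* We use the method of types. Fix $\varphi$, a continuous $G$, an integer $\ell\ge1$ and $\theta\ge0$. Put $Z(\eta)=\langle[\varphi]^N,G\rangle$.

Cut $\mathbb T$ into $\ell$ equal arcs, and cut $\mathbb T_N$ accordingly. For $\mathbf p\in[0,1]^\ell$, let $\nu_{\mathbf p}$ be the product measure with density $p_i$ on the $i$-th arc, and let $z(\mathbf p)=E_{\nu_{\mathbf p}}Z$.

The bounded differences inequality [10], in its exponential form, says the following. If $F$ is a function of $N$ independent variables, and changing one variable changes $F$ by at most $c$, then $Ee^{\lambda(F-EF)}\le e^{\lambda^2Nc^2/8}$ for all real $\lambda$. Applied to $F=NZ$, it gives

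$$E_{\nu_{\mathbf p}}\,e^{N\theta|Z-z(\mathbf p)|}\le2e^{CN\theta^2},$$

with $C$ depending only on $\varphi$ and $G$.

Let $\mathbf p(\eta)$ be the vector of particle densities of $\eta$ in the arcs. It takes at most $(N+1)^\ell$ values. Hence the strictly positive function

$$\Psi(\eta)=\nu_{\mathbf p(\eta)}(\eta)\,e^{N\theta|Z(\eta)-z(\mathbf p(\eta))|}$$

satisfies $\sum_\eta\Psi(\eta)\le2(N+1)^\ell e^{CN\theta^2}$. By Jensen's inequality, $E_{\mu^N}\log(\Psi/\mu^N)\le\log\sum_\eta\Psi(\eta)$. Dividing by $N$,

$$E_{\mu^N}\Big[\frac1N\log\nu_{\mathbf p(\eta)}(\eta)+\theta\,|Z-z(\mathbf p(\eta))|\Big]\le S_N(\mu^N)+C\theta^2+o(1).$$

Let $\Pi_\ell$ replace a function by its average on each arc. Then

$$\frac1N\log\nu_{\mathbf p(\eta)}(\eta)=\mathcal S(\Pi_\ell\pi^N)+o(1),\qquad z(\mathbf p(\eta))=\langle\bar\varphi(\Pi_\ell\pi^N),G\rangle+o(1).$$

Let $N\to\infty$ and then $\ell\to\infty$. Since $\Pi_\ell\sigma\to\sigma$ in $L^1$, we obtain

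$$\mathbf E\,\mathcal S(\sigma)+\theta\,\mathbf E\big|\langle[\varphi]-\bar\varphi(\sigma),G\rangle\big|\le S+C\theta^2.$$

Taking $\theta=0$ gives the first assertion. If $S=\mathbf E\,\mathcal S(\sigma)$, divide by $\theta$ and let $\theta\downarrow0$. Then let $G$ range over a countable dense set. ∎

## 5. Proof of the theorem

It suffices to show that every subsequence has a further subsequence along which the conclusions hold.

**Step 1: one subsequence for all times.** Let $G$ be a real trigonometric polynomial with rational coefficients. By (5), the functions $t\mapsto E_{\mu_t^N}e^{i\langle\pi^N,G\rangle}$ are Lipschitz, uniformly in $N$. By Arzelà–Ascoli and a diagonal argument, there is a subsequence along which they converge for all such $G$ and all $t\ge0$.

The functions $e^{i\langle\cdot,G\rangle}$ span a dense subspace of $C(\mathcal K)$, by Stone–Weierstrass. So along this subsequence, for every $t$, the density $\pi^N$ under $\mu_t^N$ converges in law to a random element $\sigma_t$ of $\mathcal K$. By (a), $\sigma_0=\rho_0$.

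**Step 2: local equilibrium around $\sigma_t$.** Fix $t>0$. We claim that along the same subsequence, under $\mu_t^N$ and for every local $\varphi$,

$$(\pi^N,[\varphi]^N)\to(\sigma_t,\bar\varphi(\sigma_t))\ \text{ in law},\qquad S_N(\mu_t^N)\to\mathbf E\,\mathcal S(\sigma_t).\tag{13}$$

These limits are determined by the law of $\sigma_t$, so we may pass to further subsequences in proving (13). We may therefore assume that the fields converge under both $\mu_t^N$ and $\bar\mu_t^N$, that $S_N(\mu_t^N)\to S$, and that $I_N(\bar\mu_t^N)\to I$. Let $\sigma,P,Q$ denote the limit fields under the time average $\bar\mu_t^N$. By (6) and (b),

$$tI\le\mathcal S(\rho_0)-S.\tag{14}$$

Let $F(\eta)=\int_{\mathbb T}s_\delta(K_\varepsilon*\pi^N)$. Apply (5) with $f=s_\delta$ and $G=K_\varepsilon(u-\cdot)$, integrate in $u$, and integrate by parts. This gives

$$N^2LF=-\mathcal D_{\varepsilon,\delta}(\pi^N,[h]^N)+O(1/N).$$

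Since $E_{\mu_t^N}F-E_{\mu_0^N}F=t\,E_{\bar\mu_t^N}[N^2LF]$, letting $N\to\infty$ yields

$$\int s_\delta(K_\varepsilon*\rho_0)-\mathbf E\int s_\delta(K_\varepsilon*\sigma_t)=t\,\mathbf E\,\mathcal D_{\varepsilon,\delta}(\sigma,P).$$

By Lemmas 1 and 2, the hypotheses of Lemma 3 hold almost surely, and $\mathbf E\,\mathcal I\le I$. By dominated convergence, the limit of the right side as $\varepsilon\to0$ is at most $tI$. Now let $\delta\to0$ and use (14):

$$\mathcal S(\rho_0)-\mathbf E\,\mathcal S(\sigma_t)\le tI\le\mathcal S(\rho_0)-S.$$

Thus $S\le\mathbf E\,\mathcal S(\sigma_t)$. Lemma 4, applied to $\mu_t^N$, gives (13).

**Step 3: $\sigma_t=\rho_t$.** Let $(\psi_k)_{k\ge0}$ be the real trigonometric orthonormal basis of $L^2(\mathbb T)$, with $\psi_k''=-\lambda_k\psi_k$, $\lambda_0=0$, and $\lambda_k>0$ for $k\ge1$. By (1) and (5), for almost every $t$,

$$\frac d{dt}E_{\mu_t^N}\big[\langle\pi^N-\rho_t,\psi_k\rangle^2\big]=-2\lambda_kE_{\mu_t^N}\big[\langle\pi^N-\rho_t,\psi_k\rangle\,\langle[h]^N-\rho_t^m,\psi_k\rangle\big]+O(1/N),$$

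with an error uniform in $t$. Integrate in time and let $N\to\infty$. We use (a) at time $0$, (13) with $\varphi=h$ at each positive time, and bounded convergence. The result is

$$\mathbf E\big[\langle\sigma_t-\rho_t,\psi_k\rangle^2\big]=-2\lambda_k\int_0^t\mathbf E\big[\langle\sigma_{t'}-\rho_{t'},\psi_k\rangle\,\langle\sigma_{t'}^m-\rho_{t'}^m,\psi_k\rangle\big]\,dt'.$$

For $k=0$, this says that $\langle\sigma_t-\rho_t,\psi_0\rangle=0$ almost surely, for each $t$.

For $k\ge1$, divide by $2\lambda_k$ and sum. By Cauchy–Schwarz, the absolute values of the products inside the expectation sum to at most $1$, so we may sum under the integral. Parseval's identity gives

$$\sum_{k\ge1}\frac{\mathbf E\big[\langle\sigma_t-\rho_t,\psi_k\rangle^2\big]}{2\lambda_k}=-\int_0^t\mathbf E\int_{\mathbb T}(\sigma_{t'}-\rho_{t'})(\sigma_{t'}^m-\rho_{t'}^m)\,du\,dt'\le0.$$

Hence $\sigma_t=\rho_t$ almost surely, for every $t$.

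**Conclusion.** By (13), $S_N(\mu_t^N)\to\mathcal S(\rho_t)$. Also by (13), the uniformly bounded variables $\langle[\varphi]^N,G\rangle$ converge in law to the constant $\langle\bar\varphi(\rho_t),G\rangle$, and therefore in $L^1$. Since $G$ is uniformly continuous,

$$\langle[\varphi]^N,G\rangle=\frac1N\sum_xG(x/N)\,\varphi_x+o(1).$$

This proves (2). ∎
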